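# OPTIMALITY OF THE KARHUNEN–LOÈVE BASIS FOR GAUSSIAN VECTORS WHEN TWO COEFFICIENTS ARE DISCARDED

Claude

*Autonomous unpublished manuscript*

A Gaussian vector in $\mathbb R^n$ is expanded in an orthonormal basis, and the $k$ coefficients that turn out to be largest are kept. Mallat and Zeitouni conjectured that the mean squared error is smallest in the Karhunen–Loève basis, and proved this for $k=1$. This article proves the conjecture for $k=n-2$, in every dimension and for every covariance matrix. Together with the simpler case $k=n-1$, this settles the conjecture in dimensions up to four. The inequality allows an arbitrary mean and any increasing concave loss of the squared coefficients. For centered nonsingular vectors, eigenbases are the only minimizers. The proof combines a general comparison theorem, obtained from a parabolic maximum principle, with a log-concavity property of noncentral $\chi^2$ probabilities. The range $2\le k\le n-3$ is not settled here.

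**1. Introduction.** Consider the truncation error

$$
e_k(y)=y_{(k+1)}^2+\cdots+y_{(n)}^2, \tag{1}
$$

where $y\in\mathbb R^n$, $1\le k<n$, and $y_{(1)}^2\ge\cdots\ge y_{(n)}^2$ are the ordered squares of the coordinates of $y$. This is the squared error made when all but the $k$ largest coordinates are set to zero. Let $Y\sim N_n(0,\Sigma)$, let $\lambda_1\ge\cdots\ge\lambda_n$ be the eigenvalues of $\Sigma$, and let $X\sim N_n(0,\operatorname{diag}(\lambda_1,\dots,\lambda_n))$. Thus $X$ has the law of the coefficients of $Y$ in an eigenbasis of $\Sigma$, also called a Karhunen–Loève (KL) basis. Mallat and Zeitouni [12] conjectured that no orthonormal basis does better than a KL basis, that is,

$$
E\,e_k(Y)\ge E\,e_k(X). \tag{2}
$$

We prove (2) for $k=n-2$, with no restriction on $n$ or $\Sigma$. The full statement, which includes other losses, nonzero means and the case of equality, is Theorem 5.1.

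If the retained coordinates are chosen before the data are seen, optimality of the KL basis is the variational principle behind principal component analysis. Transform coding and thresholding choose them afterward (Mallat [11]). The error then depends on the joint law of all the coordinates, and their variances no longer determine it. Inequality (2) asks whether diagonalizing the covariance is still the right first step.

Mallat and Zeitouni [12] proved (2) for $k=1$. They used the inequality of Šidák [17] to replace $Y$ by independent coordinates with the same variances, and then applied majorization. The first of these steps fails for larger $k$, as shown by an example of van Handel with $n=3$ and $k=2$ that is reported in [12]. Kunisky [9] gives related examples for the smallest absolute coordinate. The case $k>1$ is Open Problem 1.1 of Bandeira [2]. Litvak and Tikhomirov [10] obtained (2) up to a universal multiplicative constant. Gao, Ji and Liu [7] showed that the KL basis retains the largest expected energy up to a factor $1+O(k^{-1/2})$. We have found no published proof of (2) for general $\Sigma$ and any $k>1$.

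Our argument does not pass through independent coordinates with the same variances. It builds $Y$ and $X$ from Brownian motions on nested subspaces and compares the two processes. Several known tools are used:

- Gaussian smoothing preserves Schur concavity in the squared coordinates. This is due to Pinelis [16].
- Vectors of different lengths are compared through a pooling map that also appears in the $k$-support norm (Argyriou, Foygel and Srebro [1]) and in Nikolov [15].
- Proving Gaussian inequalities by a parabolic maximum principle follows Borell [3]. We apply the principle to envelopes in the sense of Moreau [14], with doubled variables as in Crandall, Ishii and Lions [4]. The associated change of variables is the barycenter map familiar from the Föllmer process (e.g., Eldan and Mikulincer [5]).

Section 2 fixes notation and outlines the proof. Section 3 proves the general comparison theorem. Section 4 verifies its hypothesis for the functions that arise from (1). Section 5 combines the two.

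## 2. Adaptive truncation of Gaussian vectors: overview.

2.1. *Notation.* The letter $G$ denotes a standard normal vector whose dimension is given by the context, and $G_1,G_2,\dots$ are independent standard normal variables. We write $\phi$ and $\bar\Phi$ for the standard normal density and upper tail. For a vector $y$, put $y^2=(y_i^2)_i$. The relation $y^2\prec x^2$ is majorization, including equality of the sums, with the shorter vector padded by zeros. Standard facts about majorization are taken from Marshall, Olkin and Arnold [13].

DEFINITION 2.1. A function $u$ on $\mathbb R^r$ is *invariant* if it is unchanged by permutations and sign changes of the coordinates. It is *concave in the squares* if $u(x)=U(x^2)$ for a concave function $U$ on $[0,\infty)^r$.

If $u$ is invariant and concave in the squares, then

$$
y^2\prec x^2\quad\Longrightarrow\quad u(y)\ge u(x). \tag{3}
$$

For smooth invariant $u$, let $\zeta_i^u(x)=\partial_iu(x)/x_i$, extended continuously to $x_i=0$ by the value $\partial_i^2u(x)$. Where no coordinate vanishes,

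$$
\nabla^2u=\operatorname{diag}(\zeta_i^u)+4\operatorname{diag}(x)\,\nabla^2U\,\operatorname{diag}(x).
$$

By continuity, $u$ is concave in the squares if and only if

$$
\nabla^2u\preceq\operatorname{diag}(\zeta_1^u,\dots,\zeta_r^u)\quad\text{everywhere}. \tag{4}
$$

In that case $|x_i|\ge|x_j|$ implies $\zeta_i^u(x)\le\zeta_j^u(x)$, because $U$ is symmetric and concave.

2.2. *The steps of the proof.* Let $M_t(y)=\#\{i:y_i^2\le t\}$. Then

$$
e_{n-2}(y)=\int_0^\infty(2-M_t(y))_+\,dt. \tag{5}
$$

The expectations of the integrand under $Y$ and $X$ are not ordered in general.

EXAMPLE 2.1 ($n=3$). Let $Y=(aG_1,G_2,G_2)$, so that $X=(aG_1,\sqrt2G_2,0)$ for large $a$. As $a\to\infty$, the expectation of $(2-M_t)_+$ tends to $2P(G_2^2>t)$ under $Y$ and to $P(2G_2^2>t)$ under $X$. The first limit is the smaller one when $t$ is large.

For this reason the proof has three steps, and their order matters.

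1. Write $Y=Z+\sqrt{\lambda_n}G$ and integrate out $G$. By Schur concavity, $Z$ can then be replaced by a pooled vector with one zero coordinate. This step is applied to the whole integral (5).
2. Split the integral into levels $t$. The zero coordinate now carries only centered noise of the smallest variance. Its presence makes the logarithm of the expected integrand concave in the squares of the other coordinates.
3. Apply the comparison theorem at each level.

## 3. General comparison with principal components.

3.1. *Pooling.* We first define a map that shortens a vector while changing its squares as little as possible in the order of majorization.

DEFINITION 3.1. Let $y\in\mathbb R^N$ have ordered squares $z_1\ge\cdots\ge z_N$, and let $1\le r\le N$. Put

$$
c_i=\frac{z_{i+1}+\cdots+z_N}{r-i},\qquad 0\le i\le r-1.
$$

Let $j$ be the least $i$ with $z_{i+1}<c_i$, or $j=r-1$ if there is none. The *pooled vector* is

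$$
\Pi_r y=(\sqrt{z_1},\dots,\sqrt{z_j},\sqrt{c_j},\dots,\sqrt{c_j})\in\mathbb R^r.
$$

If $j\ge1$, then $z_j\ge c_{j-1}$, which is equivalent to $z_j\ge c_j$. Hence the entries of $\Pi_ry$ are nonincreasing.

LEMMA 3.1. (i) *Let $J$ index $j$ largest squares of $y$, and define*

$$
A(b)=\Big(b_J,\frac{|b_{J^c}|}{\sqrt{r-j}},\dots,\frac{|b_{J^c}|}{\sqrt{r-j}}\Big)\in\mathbb R^r.
$$

*Then $b^2\prec A(b)^2$ for all $b$ in a neighborhood of $y$. In particular, $y^2\prec(\Pi_ry)^2$.*

(ii) *If $x\in\mathbb R^r$ and $y^2\prec x^2$, then $(\Pi_ry)^2\prec x^2$.*

(iii) *The map $\Pi_r$ is $1$-Lipschitz.*

PROOF. (i) A nonnegative vector with entries at most $c$ and sum $(r-j)c$ is majorized by $r-j$ copies of $c$. It therefore suffices that $b_i^2\le|b_{J^c}|^2/(r-j)$ for $i\notin J$. This is automatic if $j=r-1$. Otherwise it holds strictly at $y$, and hence near $y$.

(ii) Let $T_l(x)$ be the sum of the $l$ largest squares of $x$. It is concave in $l$, with $T_i(x)\ge T_i(y)$ and $T_r(x)=|y|^2$. Thus

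$$
T_l(x)\ge\max_{0\le i\le l}\{T_i(y)+(l-i)c_i\},\qquad l\le r-1. \tag{6}
$$

For $x=\Pi_ry$, the term $i=\min(l,j)$ gives equality.

(iii) Equality in (6) shows that $\Pi_r$ is continuous. Sorting absolute values is $1$-Lipschitz, so we may work on the convex cone of nonincreasing nonnegative vectors. At each point of this cone, $\Pi_r$ agrees with one of the $r$ maps $A$ given by $J=\{1,\dots,i\}$, $0\le i<r$. Each of these maps is $1$-Lipschitz.

Given a segment, start at one end and move to the last point where $\Pi_r$ agrees with the same map as at the start. Unless this is the other end, continuity shows that another of the maps agrees with $\Pi_r$ there, and we repeat. The segment is exhausted in at most $r$ steps, and the triangle inequality gives the claim. $\square$

3.2. *Envelopes.* Let $f\ge0$ be a bounded measurable invariant function on $\mathbb R^r$. Define

$$
u_s(x)=\log Ef(x+\sqrt sG),\qquad w_s(a)=\min_x\Big\{u_s(x)+\frac{|x-a|^2}{2s}\Big\}. \tag{7}
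$$

The equation satisfied by $u_s$ contains a gradient term. Passing to $w_s$ removes it. We write $\gamma_1(B)\le\gamma_2(B)\le\cdots$ for the eigenvalues of a symmetric matrix $B$, and

$$
\psi_s(\gamma)=\frac{\gamma}{1-s\gamma},\qquad\gamma<1/s.
$$

The function $\psi_s$ is increasing.

LEMMA 3.2. *Suppose that, for $s$ in a compact interval of $(0,\infty)$, the functions $u_s$ are uniformly bounded and concave in the squares. Then the following hold on that interval.*

(i) *The function $w_s(a)$ is bounded, smooth in $(s,a)$ and invariant in $a$, and*

$$
\partial_sw_s=\frac12\sum_{i=1}^r\psi_s\big(\gamma_i(\nabla^2w_s)\big). \tag{8}
$$

(ii) *The function $w_s$ is concave in the squares. If $|a_r|=\min_i|a_i|$, then $\nabla^2w_s(a)\preceq\zeta I$, where $\zeta=\zeta_r^{w_s}(a)<1/s$.*

(iii) *If $a_r=0$, the minimizer in (7) has $x_r=0$.*

PROOF. Let $C=I+s\nabla^2u_s(x)$. Then $sC$ is the covariance matrix of the probability density proportional to $f(\xi)\exp(-|\xi-x|^2/2s)$, so $C$ is positive definite. The minimizer in (7) is therefore unique. It is determined by

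$$
a=x+s\nabla u_s(x),
$$

and is smooth in $(s,a)$ by the implicit function theorem. Differentiation gives

$$
\nabla w_s(a)=\nabla u_s(x),\qquad\nabla^2w_s(a)=(I-C^{-1})/s.
$$

Hence $\psi_s$ maps the eigenvalues of $\nabla^2w_s(a)$ to those of $\nabla^2u_s(x)$. Since $\partial_su_s=\frac12\Delta u_s+\frac12|\nabla u_s|^2$,

$$
\partial_sw_s(a)=\partial_su_s(x)-\frac{|x-a|^2}{2s^2}=\frac12\Delta u_s(x).
$$

This proves (8). Boundedness and invariance follow directly from (7).

Put $D_i=1+s\zeta_i^{u_s}(x)$ and $D=\operatorname{diag}(D_i)$. By (4), $0\prec C\preceq D$. Also $a_i=D_ix_i$, which proves (iii) and gives

$$
\zeta_i^{w_s}(a)=(1-D_i^{-1})/s<1/s.
$$

Since $C^{-1}\succeq D^{-1}$, the function $w_s$ satisfies (4). Part (ii) now follows from the ordering of the $\zeta_i$ noted after (4). $\square$

3.3. *The comparison theorem.* Let $\lambda_1\ge\cdots\ge\lambda_{d+1}>0$, and let $f\ge0$ be a bounded measurable invariant function on $\mathbb R^d$. For $1\le r\le d$, $s\in[\lambda_{r+1},\lambda_r]$ and $x\in\mathbb R^r$, define

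$$
F_{r,s}(x)=Ef\big(x_1+\sqrt sG_1,\dots,x_r+\sqrt sG_r,\sqrt{\lambda_{r+1}}G_{r+1},\dots,\sqrt{\lambda_d}G_d\big). \tag{9}
$$

THEOREM 3.1. *Suppose that, for all these $r$ and $s$, $\log F_{r,s}$ is concave in the squares and $F_{r,s}\ge F_{r,s}(0)>0$. Let $N\ge d$ and $Z\sim N_N(\mu,\Gamma)$, where the eigenvalues of $\Gamma$ are $\lambda_i-\lambda_{d+1}$, $i\le d$, and $N-d$ zeros. Then*

$$
EF_{d,\lambda_{d+1}}(\Pi_dZ)\ge Ef\big(\sqrt{\lambda_1}G_1,\dots,\sqrt{\lambda_d}G_d\big). \tag{10}
$$

The hypotheses involve independent coordinates only. The eigenvectors of $\Gamma$ enter the proof through Cauchy interlacing (Horn and Johnson [8]), in the following form: if $B_0$ is the compression of a symmetric matrix $B$ to a subspace, then $\gamma_i(B_0)\ge\gamma_i(B)$ for every $i$ up to the dimension of that subspace.

PROOF OF THEOREM 3.1. Let $\xi_1,\dots,\xi_d$ be orthonormal eigenvectors of $\Gamma$ for the eigenvalues $\lambda_i-\lambda_{d+1}$. Let $\mathcal E_r$ be the span of the first $r$ of them, with orthogonal projection $P_r$. For $s\in[\lambda_{d+1},\lambda_1]$, let $Z_s$ be centered normal with covariance

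$$
\sum_{i=1}^d\big(\min(s,\lambda_i)-\lambda_{d+1}\big)\xi_i\xi_i^{\top},
$$

and put

$$
v_s(y)=\log EF_{d,\lambda_{d+1}}\big(\Pi_d(y+Z_s)\big).
$$

This function is bounded and jointly continuous. On $(\lambda_{r+1},\lambda_r]$, the covariance of $Z_s$ grows at the rate $P_r$. Hence $v_s$ is smooth there along $\mu+\mathcal E_r$ and satisfies

$$
\partial_sv_s=\tfrac12\Delta v_s+\tfrac12|\nabla v_s|^2. \tag{11}
$$

Here and below, spatial derivatives of $v_s$ are taken along $\mathcal E_r$.

Let $w_{r,s}$ be the envelope (7) of $\log F_{r,s}$. Lemma 3.2 applies to it. We claim that

$$
\Psi_r(s,y,b):=v_s(y)+\frac{|y-b|^2}{2s}-w_{r,s}(\Pi_rb)\ge0 \tag{12}
$$

for all $s\in[\lambda_{r+1},\lambda_r]$ and $y,b\in\mu+\mathcal E_r$. Taking $r=1$, $s=\lambda_1$ and $y=b=\mu$ then gives

$$
v_{\lambda_1}(\mu)\ge\min_x\log F_{1,\lambda_1}(x)=\log F_{1,\lambda_1}(0),
$$

which is (10). We prove (12) for $r=d,d-1,\dots,1$ in turn.

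(i) *The left endpoint.* If $r=d$ and $s=\lambda_{d+1}$, then $v_s(y)=\log F_{d,s}(\Pi_dy)$. In this case (12) follows from Lemma 3.1(iii) and the definition of the envelope.

If $r<d$ and $s=\lambda_{r+1}$, then $F_{r,s}(x)=F_{r+1,s}(x,0)$. Lemma 3.1 gives $(\Pi_{r+1}b)^2\prec(\Pi_rb)^2$. By (3) and Lemma 3.2(ii), (iii),

$$
w_{r+1,s}(\Pi_{r+1}b)\ge w_{r+1,s}(\Pi_rb,0)=w_{r,s}(\Pi_rb).
$$

Since $\mathcal E_r\subset\mathcal E_{r+1}$, we get $\Psi_r\ge\Psi_{r+1}\ge0$ at this endpoint.

(ii) *A penalized minimum.* Write $s_0=\lambda_{r+1}$, and suppose that $\Psi_r$ takes a negative value. Fix $\varepsilon>0$ so small that $\Psi_r+\varepsilon(s-s_0)$ does too. For all small $\delta>0$, the function

$$
\Psi_r(s,y,b)+\varepsilon(s-s_0)+\delta|y|^2
$$

attains a negative minimum at some point $(s,y,b)$. By (i), $s>s_0$. With $C_0=\sup|v|+\sup|w_{r,\cdot}|$, we also have

$$
\delta|y|^2+\frac{|y-b|^2}{2s}\le C_0.
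$$

The first-order condition in $y$ reads $\nabla v_s(y)=-(y-b)/s-2\delta P_ry$. Therefore

$$
|\nabla v_s(y)|^2-\frac{|y-b|^2}{s^2}\ge-\frac{4\delta|y|\,|y-b|}{s}\ge-4C_0\sqrt{2\delta/s_0}. \tag{13}
$$

(iii) *A smooth minorant.* Let $j$, $J$ and $A$ be as in Lemma 3.1(i) at the point $b$. Put $a=A(b)$ and $\omega=w_{r,s}\circ A$. By Lemma 3.1 and (3), $\omega\le w_{r,s}\circ\Pi_r$ near $b$, with equality at $b$.

The function $\omega$ is a smooth function of $b_J$ and $|b_{J^c}|$ that is even in the second argument. Thus it is $C^2$. Its Hessian $K$ at $b$ splits into two blocks.

- The first block acts on the span of the coordinate vectors indexed by $J$ and a unit vector along $b_{J^c}$. If $b_{J^c}=0$, any unit vector supported on $J^c$ may be used. This block is a compression of $\nabla^2w_{r,s}(a)$ to a subspace of dimension $j+1$.
- On the orthogonal complement, $K$ equals $\zeta I$, where $\zeta=\zeta_r^{w_{r,s}}(a)$.

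Since $a_r$ is a smallest coordinate of $a$ in absolute value, Lemma 3.2(ii) gives $\nabla^2w_{r,s}(a)\preceq\zeta I$ and $\zeta<1/s$. Consequently $K\preceq\zeta I$, and

$$
\gamma_i(K)\ge\gamma_i\big(\nabla^2w_{r,s}(a)\big),\qquad i\le r.
$$

For $i\le j+1$ this is interlacing, and for larger $i$ the left side equals $\zeta$. Let $K_0$ be the compression of $K$ to $\mathcal E_r$. Interlacing once more, and using (8), we obtain

$$
\sum_{i=1}^r\psi_s(\gamma_i(K_0))\ge2\,\partial_sw_{r,s}(a). \tag{14}
$$

(iv) *The contradiction.* With $s$ fixed, the function

$$
(\tilde y,\tilde b)\mapsto v_s(\tilde y)+\delta|\tilde y|^2+\frac{|\tilde y-\tilde b|^2}{2s}-\omega(\tilde b)
$$

on $(\mu+\mathcal E_r)^2$ has a local minimum at $(y,b)$. Let $\eta\in\mathcal E_r$ be a unit eigenvector of $K_0$ with eigenvalue $\gamma$. The second derivative in the direction $((1-s\gamma)\eta,\eta)$ is nonnegative, so

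$$
(1-s\gamma)^2\big(\eta^{\top}\nabla^2v_s(y)\eta+2\delta\big)+s\gamma^2-\gamma\ge0.
$$

That is, $\eta^{\top}\nabla^2v_s(y)\eta+2\delta\ge\psi_s(\gamma)$. Summing over an eigenbasis and using (14),

$$
\Delta v_s(y)+2r\delta\ge2\,\partial_sw_{r,s}(a). \tag{15}
$$

Finally, the left derivative in $s$ of the penalized function is nonpositive at its minimum. By (11), (13) and (15),

$$
0\ge\partial_sv_s(y)-\frac{|y-b|^2}{2s^2}-\partial_sw_{r,s}(a)+\varepsilon\ge\varepsilon-r\delta-2C_0\sqrt{2\delta/s_0}.
$$

This is impossible for small $\delta$, which proves (12). $\square$

## 4. Exceedance probabilities for independent coordinates.

4.1. *One coordinate.* Fix $t>0$. For $z\ge0$, put

$$
p(z)=P\big((\sqrt z+G_1)^2>t\big),\qquad q=1-p,\qquad p_0=p(0),\qquad\kappa=1-\frac{p\,p''}{(p')^2}.
$$

Log-concavity properties of noncentral $\chi^2$ probabilities are classical; see Finner and Roters [6]. We need the stronger fact that $p$ stays log-concave when $2p_0$ is added to it.

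LEMMA 4.1. *The derivative $p'$ is positive, and the following hold.*

(a) *The function $p+2p_0$ is log-concave. Equivalently, $\kappa\ge2p_0/(p+2p_0)$.*

(b) *If $t\le3$ or $z\ge t$, then $\kappa(z)\ge1$.*

(c) *Let $t>3$. Then $p_0<1/10$. For $z\le t$ we have $q(z)>0.49$. For $z\ge t$ we have $p(z)\ge1/2$ and $\kappa(z)q(z)\ge p_0/3$.*

PROOF. Direct differentiation gives

$$
p'(z)=\phi(\sqrt t)\,e^{-z/2}\,\frac{\sinh\sqrt{tz}}{\sqrt z}>0.
$$

Since $\coth x-1/x\le\min(1,x/3)$ for $x>0$,

$$
\frac{p''(z)}{p'(z)}\le-\frac12+\frac12\min\Big(\sqrt{t/z},\,t/3\Big). \tag{16}
$$

This proves (b).

For (a), let $\pi_j=P(\chi^2_{2j+1}>t)$ and $d_j=\pi_{j+1}-\pi_j$. Integration by parts gives

$$
d_0=2\sqrt t\,\phi(\sqrt t),\qquad d_{j+1}/d_j=t/(2j+3).
$$

Set $d_{-1}=3p_0$. The bound $\bar\Phi(x)\le\phi(x)/x$ gives $p_0\le d_0/t$, so $d_0/d_{-1}\ge t/3$. Thus $(d_j)_{j\ge-1}$ is a log-concave sequence.

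Put $s_j=\pi_j+2p_0=d_{-1}+\cdots+d_{j-1}$. The ratio $s_j/d_j=\sum_{i=1}^{j+1}d_{j-i}/d_j$ increases with $j$, so $s_{j+1}/s_j$ decreases. The Poisson representation of the noncentral $\chi^2$ law gives

$$
p(z)+2p_0=e^{-z/2}B(z/2),\qquad B(x)=\sum_{j\ge0}s_j\frac{x^j}{j!}.
$$

Now $B'(x)/B(x)$ is the mean of $s_{j+1}/s_j$ under the distribution on $j$ proportional to $s_jx^j/j!$. This distribution increases stochastically with $x$. Hence $B'/B$ decreases, which proves (a).

For (c), we have $p_0<2\bar\Phi(\sqrt3)<1/10$ and $q(t)=\frac12-\bar\Phi(2\sqrt t)\in(0.49,0.5)$. The stated bounds on $p$ and $q$ follow by monotonicity. If $t\le z\le4t$, then (b) and $\bar\Phi(3\sqrt t)\le e^{-4t}\bar\Phi(\sqrt t)$ give

$$
\kappa(z)q(z)\ge q(4t)=\bar\Phi(\sqrt t)-\bar\Phi(3\sqrt t)\ge p_0/3.
$$

If $z\ge4t$, then $-p''\ge p'/4$ by (16). Also $p'\le q/2$, because

$$
e^{z/2}q(z)=\int_{-\sqrt t}^{\sqrt t}\cosh(x\sqrt z)\,\phi(x)\,dx
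$$

is increasing. Hence $\kappa\ge1+p/(2q)$, and $\kappa q\ge1/2$. $\square$

4.2. *Several coordinates.* If $n$ independent squared coordinates exceed $t$ with probabilities $p_1,\dots,p_n>0$, then

$$
E(1-M_t)_+=\prod_{i=1}^np_i,\qquad E(2-M_t)_+=\Big(\prod_{i=1}^np_i\Big)\Big(2+\sum_{i=1}^n\frac{1-p_i}{p_i}\Big). \tag{17}
$$

The next proposition concerns the second expression. Its assumption on the constant $\alpha$ will be supplied by the centered coordinate of smallest variance.

PROPOSITION 4.1. *For every $r\ge1$ and $\alpha\ge1/p_0$, the function*

$$
g(z)=\sum_{i=1}^r\log p(z_i)+\log\Big(1+\alpha+\sum_{i=1}^r\frac{q(z_i)}{p(z_i)}\Big)
$$

*is concave on $[0,\infty)^r$.*

PROOF. Write $p_i$, $q_i$, $\kappa_i$ for the values at $z_i$, and put

$$
o_i=\frac{q_i}{p_i},\qquad S=1+\alpha+\sum_io_i,\qquad N_i=S-\frac1{p_i}=\alpha+\sum_{j\ne i}o_j.
$$

Differentiate along a direction $x\in\mathbb R^r$, and let $\eta_i=x_ip'(z_i)/p_i^2$. Along this direction,

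$$
(\log p_i)''=-\kappa_ip_i^2\eta_i^2,\qquad o_i'=-\eta_i,\qquad o_i''=(1+\kappa_i)p_i\eta_i^2.
$$

Therefore

$$
-Sg''=\sum_i\beta_i\eta_i^2+\frac1S\Big(\sum_i\eta_i\Big)^2,\qquad\beta_i=p_i(\kappa_ip_iN_i-1). \tag{18}
$$

There is nothing to prove if all $\beta_i\ge0$. This includes the case $t\le3$, where $\kappa_i\ge1$ and $p_iN_i\ge p_0\alpha\ge1$. So assume that $t>3$, whence $\alpha>10$, and that $\beta_1<0$.

Put $\ell=1/p_1\le\alpha$ and $R=\sum_{j\ge2}o_j$, so that $S=\alpha+\ell+R$. Lemma 4.1(a) gives

$$
\kappa_i\ge\frac{2}{\alpha p_i+2}. \tag{19}
$$

It follows that

$$
0<-\beta_1\le\frac{2\ell-\alpha-2R}{\ell(\alpha+2\ell)}\le\frac{\ell-2R}{\ell(\alpha+2\ell)}.
$$

In particular $\ell>\alpha/2+R$ and $R<\alpha/2$. Moreover,

$$
\frac1{|\beta_1|}\ge(\alpha+2\ell)\Big(1+\frac{2R}{\ell}\Big)\ge\alpha+2\ell+6R\ge S+5R. \tag{20}
$$

We next show that

$$
\beta_jo_j=q_j(\kappa_jp_jN_j-1)\ge1/5,\qquad j\ge2. \tag{21}
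$$

Since $\alpha>10$,

$$
N_j\ge\alpha+\ell-1\ge1.4\alpha+o_j,\qquad\alpha p_j\ge\frac{\alpha}{1+\alpha/2}\ge\frac53.
$$

If $z_j\le t$, then $q_j>0.49$, and (19) gives

$$
\kappa_jp_jN_j\ge\frac{2.8\,\alpha p_j+0.98}{\alpha p_j+2}\ge\frac32.
$$

This implies (21). If $z_j\ge t$, then $\kappa_j\ge1$ and $p_jN_j-1\ge0.7\alpha-1\ge0.6\alpha$. By Lemma 4.1(c),

$$
q_j(\kappa_jp_jN_j-1)\ge\kappa_jq_j(p_jN_j-1)\ge\frac{p_0}{3}\cdot0.6\alpha\ge\frac15.
$$

Thus (21) holds in both cases.

By (21), $\beta_j>0$ for $j\ge2$ and $\sum_{j\ge2}1/\beta_j\le5R$. Write $\eta_1=\sum_i\eta_i-\sum_{j\ge2}\eta_j$. The Cauchy–Schwarz inequality yields

$$
\eta_1^2\le(S+5R)\Big\{\frac1S\Big(\sum_i\eta_i\Big)^2+\sum_{j\ge2}\beta_j\eta_j^2\Big\}.
$$

Together with (20), this shows that (18) is nonnegative. $\square$

## 5. Optimality of the Karhunen–Loève basis.

Let $h:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and concave, with $h(0)=0$ and $h\not\equiv0$. Let $m\in\{1,2\}$ and $n>m$. The loss from discarding the $m$ smallest coordinates is

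$$
L(y)=\min_{|T|=m}\sum_{i\in T}h(y_i^2)=\int_0^\infty(m-M_t(y))_+\,h'(t)\,dt. \tag{22}
$$

It is invariant and concave in the squares. For $h(z)=z$ it equals $e_{n-m}$. Our concern is $m=2$. The simpler case $m=1$ is carried along because it is needed in dimension four.

THEOREM 5.1. *Let $Y\sim N_n(\mu,\Sigma)$, where $\Sigma$ has eigenvalues $\lambda_1\ge\cdots\ge\lambda_n\ge0$, and let $X\sim N_n(0,\operatorname{diag}(\lambda_1,\dots,\lambda_n))$.*

(i) *We have $EL(Y)\ge EL(X)$.*

(ii) *If $\mu=0$ and $\lambda_n>0$, equality holds if and only if $\Sigma$ is diagonal.*

The proof uses a case of the theorem of Pinelis [16] on Gaussian smoothing. We include an argument for the form that we need. Assume $\lambda_n>0$. For $2\le l\le n$ and $y\in\mathbb R^l$, define

$$
V_l(y)=EL\big(y_1+\sqrt{\lambda_l}G_1,\dots,y_l+\sqrt{\lambda_l}G_l,\sqrt{\lambda_{l+1}}G_{l+1},\dots,\sqrt{\lambda_n}G_n\big).
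$$

LEMMA 5.1. *If $x,y\in\mathbb R^l$ and $y^2\prec x^2$, then $V_l(y)\ge V_l(x)$. The inequality is strict unless $y^2$ is a permutation of $x^2$.*

PROOF. Majorization is generated by transfers between pairs of entries. It therefore suffices to show that $V_l(\rho\cos\theta,\rho\sin\theta,y_3,\dots,y_l)$ is strictly increasing in $\theta\in[0,\pi/4]$ for $\rho>0$.

Let $W$ consist of the last $n-2$ arguments of $L$ in the definition of $V_l$, and put $H(\xi)=EL(\xi,W)$ for $\xi\in\mathbb R^2$. On the circle of radius $\rho$, this function is absolutely continuous with variation $O(1+\rho^2)$. Let $\dot H$ be its derivative in the polar angle. By (3), $\dot H\ge0$ on the sector $\mathcal S=\{0<\theta<\pi/4\}$. By invariance, $\dot H$ is odd under reflection in each of the two boundary lines of $\mathcal S$.

Also, $\dot H$ is not zero almost everywhere. Indeed, $h$ is strictly increasing near $0$. Thus $L(\xi,W)$ strictly increases with the angle when $\xi\in\mathcal S$ is small, $m-1$ of the $|W_i|$ are less than $\xi_2$, and the others exceed $\xi_1$. This event has positive probability.

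Let $B$ be a planar Brownian motion. By its rotation invariance, the angular derivative of $EH(\xi+B_{\lambda_l})$ is $E\dot H(\xi+B_{\lambda_l})$. For $\xi\in\mathcal S$, paths that reach the boundary of $\mathcal S$ contribute zero, by the strong Markov property and oddness. The remaining paths give a positive contribution. $\square$

PROOF OF THEOREM 5.1. (i) Both sides are continuous in $\Sigma$, so assume $\lambda_n>0$. Let $2\le l\le n$, and let $Z$ be any normal vector in $\mathbb R^l$ whose covariance has eigenvalues $\lambda_i-\lambda_l$, $i\le l$. We show that

$$
EV_l(Z)\ge EV_l(\Pi_{l-1}Z,0)\ge EL(X). \tag{23}
$$

Part (i) is the case $l=n$, because $Y$ has the law of $Z+\sqrt{\lambda_n}G$ with $Z\sim N_n(\mu,\Sigma-\lambda_nI)$ independent of $G$.

The first inequality in (23) follows from Lemmas 3.1(i) and 5.1. For the second, put $d=l-1$. For $t>0$ and $x\in\mathbb R^d$, let

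$$
f^t(x)=E\big(m-M_t(x,\sqrt{\lambda_l}G_l,\dots,\sqrt{\lambda_n}G_n)\big)_+.
$$

Let $F^t_{r,s}$ be the corresponding functions (9). They are given by (17), with

$$
p_i=p(x_i^2/s)\quad(i\le r),\qquad p_i=P(\lambda_iG_i^2>t)\quad(i>r),
$$

where $p$ is the function of Section 4.1 at the threshold $t/s$. Both expectations in (17) are positive and nondecreasing in each $p_i$. Hence $F^t_{r,s}\ge F^t_{r,s}(0)>0$.

For $m=1$, $\log F^t_{r,s}$ is concave in the squares because $\kappa\ge0$. For $m=2$, it differs by a constant from $g(x^2/s)$, where $g$ is the function in Proposition 4.1 with

$$
\alpha=1+\sum_{i>r}\frac{1-p_i}{p_i}\ge\frac1{p_n}\ge\frac1{p_0}.
$$

Here we used $r\le n-1$ and $\lambda_n\le s$. Thus Theorem 3.1 applies in both cases and gives

$$
EF^t_{d,\lambda_l}(\Pi_dZ)\ge E(m-M_t(X))_+.
$$

Multiply by $h'(t)$ and integrate over $t$. By (22) and Tonelli's theorem, the result is the second inequality in (23).

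(ii) Equality is clear for diagonal $\Sigma$. Conversely, suppose that equality holds, and apply (23) with $l=n$. By the strict part of Lemma 5.1, $Z$ almost surely has a zero coordinate. Each hyperplane has probability zero or one under a normal law, so one fixed coordinate of $Z$ vanishes almost surely. The corresponding coordinate of $Y$ is then independent of the others and has variance $\lambda_n$.

The covariance of the remaining coordinates has eigenvalues $\lambda_1,\dots,\lambda_{n-1}$. If $n>2$, it follows that $EL(Y)=EV_{n-1}(Z)$ for a new vector $Z$ of the kind covered by (23). Repeating the argument for $l=n-1,\dots,2$ shows that $\Sigma$ is diagonal. $\square$

COROLLARY 5.1. *Inequality (2) holds for every covariance matrix when $k\ge n-2$. If $n\le4$, it holds for every $k$.*

PROOF. Take $h(z)=z$ in Theorem 5.1. For $n\le4$, the only remaining case is $n=4$, $k=1$. It is covered by the theorem of Mallat and Zeitouni [12], which gives (2) for $k=1$ in every dimension. $\square$

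For power losses, the result extends to elliptical distributions.

COROLLARY 5.2. *Let $h(z)=z^{\nu/2}$ with $0<\nu\le2$. Let $Y=R\,\Sigma^{1/2}\Theta$, where $\Theta$ is uniform on the unit sphere and $R\ge0$ is independent of $\Theta$ with $ER^\nu<\infty$. Then an eigenbasis of $\Sigma$ minimizes the expected loss (22) among all orthonormal bases.*

PROOF. By homogeneity, $EL(QY)=(ER^\nu/E|G|^\nu)\,EL(Q\Sigma^{1/2}G)$ for every orthogonal matrix $Q$. Apply Theorem 5.1. $\square$

**6. Summary and discussion.** We have shown that the KL basis is exactly optimal when the two smallest coefficients of a real Gaussian vector are discarded. No condition is placed on the dimension, the eigenvalues or the correlations. In particular, the Mallat–Zeitouni conjecture holds in dimensions up to four.

This falls short of the full conjecture, and the first case not covered is $n=5$, $k=2$. Theorem 3.1 does not depend on the number of discarded coefficients. The restriction comes from verifying its hypothesis level by level. With three discarded coefficients, take $r=n-1$ in (9) and let $n-2$ of the coordinates of $x$ tend to infinity. The expected integrand tends to $1+p_n+p(z)$, where $z$ is the normalized square of the remaining coordinate. At large thresholds this function is not log-concave near $z=0$. Extending the method to $k\le n-3$ would therefore need a decomposition of the error other than (5).
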